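# Existence of rotating multistate axion boson stars with arbitrary masses, frequencies and excitation levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that rotating multistate axion boson stars exist as exact solutions of the Einstein–Klein–Gordon equations when the decay constant $f_a$ is small. One field is excited and forms any prescribed number $k$ of rings of alternating sign. It coexists with any number of nodeless fields. The field masses, azimuthal indices and bound-state frequencies are arbitrary. In particular, synchronized multistate stars exist for fields with identical parameters. A previous numerical search did not find this case, and it is impossible for free fields. The ADM mass is asymptotically the sum of the energies of the constituents, so at generic frequencies the multistate star is heavier than both of its single-field counterparts. The distance between neighbouring rings diverges logarithmically as $f_a\to0$, and we determine it up to a bounded error.

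## I. INTRODUCTION

Boson stars are regular, self-gravitating states of a massive complex scalar field [1]. They have rotating versions [2], and several fields in different states can share one spacetime [3,4]. For the axion potential, spherical and rotating ground states were computed in [5].

Zeng, Sun, Cui, Zhang and Wang [6] added excited and multistate rotating axion stars. They computed the states $^2S$, $^2P$, $^1S^2S$ and $^1S^2P$ for azimuthal index 1, field-mass ratio 0.93 and four values of $f_a$. They observed that the frequency range widens as $f_a$ decreases, and that a multistate star can outweigh both single-field stars of the same frequency. They found no multistate solution in which the two fields have the same parameters.

Related numerical work concerns chains of boson stars [7,8], whose constituents are held apart by scalar repulsion and together by gravity. The balance in a non-rotating pair was modelled in [9,10]. The rigorous results closest to ours concern spherical boson stars [11], nonrelativistic multi-field stars [12], spinning Q-balls in flat space [13], and sign-changing clusters in the Schrödinger–Poisson system [14]. We know of no existence proof for rotating multistate stars in general relativity.

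Here we give such a proof, without restricting the frequencies to the Newtonian regime. There are two obstacles. The spinning Q-balls from which the stars are built are not known to be nondegenerate, so the implicit function theorem is unavailable. Also, the rings separate as gravity is switched off, so there is no flat solution to perturb. We combine the penalization of del Pino and Felmer [15], a local minimax in the spirit of Byeon and Jeanjean [16], and Moreau's regularization [17]. The Einstein equations are solved in harmonic gauge, which is recovered from the Bianchi identity as in [18]. A balance of forces then removes the penalization.

Section II introduces the model and Sec. III the boundary conditions. Section IV states the results, Sec. V proves the main theorem, and Sec. VI concludes.

## II. THE MODEL SETUP

We consider $N\ge1$ fields with action

$$
\int\sqrt{-g}\,d^4x\Big[\frac{R}{16\pi G}-\sum_{i=1}^N\Big(\nabla_\mu\psi_i^*\nabla^\mu\psi_i+\mu_i^2f_a^2\,U(|\psi_i|^2/f_a^2)\Big)\Big],
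$$

$$
U(s)=\frac2B\Big[1-\sqrt{1-4B\sin^2(\sqrt s/2)}\Big].
$$

The physical value is $B\approx0.22$, and any $0<B<1/4$ is allowed. The function $U$ is smooth, bounded and nonnegative, and $U(\phi^2)$ has bounded derivatives in $\phi$. Moreover,

$$
U(s)=s+O(s^2),\qquad U'(s)=\frac{\sin\sqrt s}{\sqrt s\,\sqrt{1-4B\sin^2(\sqrt s/2)}}<1\quad(s>0).\tag{1}
$$

The inequality follows from $|\sin x|\le2|\sin\frac x2|\sqrt{1-4B\sin^2\frac x2}$.

With cylindrical coordinates $(\rho,\varphi,z)$ on $\mathbb R^3$, we set

$$
\psi_i=f_a\,u_i(x)\,e^{-i\omega_it},\qquad u_i=\phi_i(\rho,z)\,e^{im_i\varphi},\tag{2}
$$

where $\phi_i$ is real, $m_i\in\mathbb Z$ and $0<\omega_i<\mu_i$. We write

$$
\alpha=8\pi Gf_a^2,\qquad\kappa_i=\sqrt{\mu_i^2-\omega_i^2},\qquad\mathfrak g^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}=\eta^{\mu\nu}-H^{\mu\nu}.
$$

On $u_i$, let $D_0=-i\omega_i$ and $D_j=\partial_j$. The Einstein–Klein–Gordon (EKG) equations become

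$$
R_{\mu\nu}=\alpha S_{\mu\nu},\qquad-D_\mu(\mathfrak g^{\mu\nu}D_\nu u_i)+\sqrt{-g}\,\mu_i^2U'(|u_i|^2)u_i=0,\tag{3}
$$

$$
S=\sum_iS^{(i)},\qquad S^{(i)}_{\mu\nu}=2\,\mathrm{Re}\big(\overline{D_\mu u_i}\,D_\nu u_i\big)+g_{\mu\nu}\,\mu_i^2U(|u_i|^2).
$$

We also put $T_{\mu\nu}=S_{\mu\nu}-\frac12\eta_{\mu\nu}\eta^{\lambda\sigma}S_{\lambda\sigma}$. In flat space this is the stress tensor divided by $f_a^2$.

## III. BOUNDARY CONDITIONS

We require the metric and the fields to be smooth in Cartesian coordinates, which contains all regularity conditions on the axis. The metric is stationary, axisymmetric, and invariant under $z\to-z$ and $(t,\varphi)\to(-t,-\varphi)$. These are the symmetries of the line element in [6]. Each $\phi_i$ is even or odd in $z$.

At infinity the fields decay exponentially and $H=O(1/r)$. The ADM mass $M$ is read from

$$
g_{tt}=-1+\frac{2GM}r+o(r^{-1}).
$$

The Komar angular momentum is $\sum_im_iQ_i$, where $Q_i$ are the Noether charges [2]. An ergoregion is a region where $g_{tt}>0$.

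## IV. ANALYTICAL RESULTS

The building blocks are Q-balls, by which we mean nonzero $H^2$ solutions $w=\phi\,e^{im\varphi}$ of

$$
-\Delta w-\omega^2w+\mu^2U'(|w|^2)w=0.\tag{4}
$$

They are critical points of $I=K-V$, where

$$
K(u)=\int|\nabla u|^2,\qquad V(u)=\int\big(\omega^2|u|^2-\mu^2U(|u|^2)\big).
$$

We write $\|\cdot\|$ for the $L^2$ norm. By (1) and the Sobolev inequality,

$$
V\le-\tfrac12\kappa^2\|u\|^2+CK^3.\tag{5}
$$

Since $U$ is bounded, $V>0$ for some $u$. Following [19], we can therefore define $K_*>0$ and $c>0$ by

$$
\frac1{3K_*^2}=\sup_{u\ne0}\frac{V(u)}{K(u)^3},\qquad c=\tfrac23K_*,\tag{6}
$$

where $u$ has azimuthal index $m$.

For a Q-ball, integrating $\partial_jT^{j\nu}=0$ against $x^l$ (with a cutoff) gives

$$
\int T^{l\nu}=0,\qquad E(w):=\int T^{00}=I(w)+2\omega^2\|w\|^2.\tag{7}
$$

The spatial trace gives $K=3V$. Hence $K\ge K_*$ and $I(w)\ge c$. A *ground state* is a Q-ball with $\phi\ge0$ and $I=c$. Its existence will follow from the proof below.

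Label $k$ rings by $j=-\frac{k-1}2,\dots,\frac{k-1}2$, with signs $s_j=(-1)^{(k-1)/2-j}$.

**Theorem 1.** *Fix $N\ge1$, $k\ge1$, and any $\mu_i>0$, $\omega_i\in(0,\mu_i)$, $m_i\in\mathbb Z$. For every sufficiently small $f_a$, the EKG equations have a solution on $\mathbb R^4$ that satisfies the conditions of Sec. III and has no horizon or ergoregion. It has the following properties.*

*(a) The profiles $\phi_2,\dots,\phi_N$ are even, and positive off the axis. The profile $\phi_1$ has parity $(-1)^{k-1}$. Off the axis it is positive if $k=1$, and has the sign of $z$ if $k=2$.*

*(b) There are heights $z_j=-z_{-j}$ such that every sequence $f_a\to0$ has a subsequence along which, in $H^1\cap L^\infty$,*

$$
u_1-\sum_js_j\,w_{1,j}(\cdot-z_je_z)\to0,\qquad u_i\to w_i\quad(i\ge2).
$$

*Here $w_{1,j}$ and $w_i$ are ground states for the parameters of the respective fields, and*

$$
\frac M{f_a^2}\to\sum_jE(w_{1,j})+\sum_{i\ge2}E(w_i).\tag{8}
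$$

*(c) Neighbouring rings satisfy*

$$
\kappa_1(z_j-z_{j-1})=\ln\frac1\alpha-(|m_1|-1)\ln\ln\frac1\alpha+O(1).\tag{9}
$$

For given $\mu$ and $m$, all ground states have the same energy, except at countably many $\omega$. Indeed, the supremum in (6) is a convex function of $\omega^2$. A ground state attains it, so $\|w\|^2/K_*^3$ is a subgradient. The subgradient is unique outside a countable set, and (7) then fixes $E$. We call such frequencies *generic* and write $E_i$ for the common energy. At generic frequencies,

$$
M=f_a^2\big(kE_1+E_2+\dots+E_N+o(1)\big).\tag{10}
$$

### A. $^2S$ state and $^1S^2S$ state

For $k=3$ the excited field is even and changes sign. Gervalle [8] found numerically that rotating three-ring chains coincide with radially excited rotating stars. We therefore call the cases $N=1,2$ the $^2S$ and $^1S^2S$ states. What we prove about them is their parity and ring structure; we do not count their radial nodes.

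Compare the solutions of Theorem 1 at the same generic frequencies. Equation (10) gives

$$
\frac{M_{^1S^2S}}{M_{^1S}}\to1+\frac{3E_1}{E_2},\qquad\frac{M_{^1S^2S}}{M_{^2S}}\to1+\frac{E_2}{3E_1}.
$$

Thus the mass excess seen in part of the parameter space in [6] occurs at every generic frequency once $f_a$ is small.

Theorem 1 allows $\mu_1=\mu_2$, $\omega_1=\omega_2$ and $m_1=m_2$. This requires the self-interaction, as a standard ground-state argument shows.

**Proposition 2.** *Consider free fields, $U(s)=s$, with $\omega_1=\omega_2$ and $m_1=m_2$. If $\phi_2>0$ off the axis and $\phi_1$ changes sign, then $\mu_1<\mu_2$.*

*Proof.* Let $q_2(\xi)$ be the quadratic form of the equation for $\phi_2$. For $\xi(\rho,z)$ compactly supported off the axis, integration by parts gives

$$
q_2(\xi)=\int\phi_2^2\,\mathfrak g^{jl}\,\partial_j(\xi/\phi_2)\,\partial_l(\xi/\phi_2).
$$

Such functions are dense, since the axis has zero capacity. Let $\xi\to\phi_1$. Fatou's lemma and the equation for $\phi_1$ give

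$$
0<\int\phi_2^2\,\mathfrak g^{jl}\partial_j(\phi_1/\phi_2)\,\partial_l(\phi_1/\phi_2)\le q_2(\phi_1)=(\mu_2^2-\mu_1^2)\int\sqrt{-g}\,\phi_1^2.\qquad\square
$$

### B. $^2P$ state and $^1S^2P$ state

For $k=2$ the excited field is odd and its only nodal surface is the equatorial plane. The cases $N=1,2$ are the $^2P$ and $^1S^2P$ states. Equation (10) again makes the multistate star the heaviest. For identical field parameters and a generic frequency,

$$
M_{^1S}:M_{^2P}:M_{^2S}:M_{^1S^2P}:M_{^1S^2S}\;\to\;1:2:3:3:4.
$$

For the index $m_1=1$ used in [6], Eq. (9) gives the ring separation $\kappa_1^{-1}\ln[1/(8\pi Gf_a^2)]+O(1)$.

This divergence is unavoidable, because no Q-ball is odd in $z$, whatever its index $m$. To see this, multiply (4) by $\partial_z\bar w$ and integrate over $z>0$. For odd $w$ the result is $\int_{z=0}|\partial_zw|^2=0$, and unique continuation gives $w=0$. This is the argument of Esteban and Lions [20], and the case $m=0$ appears in [9]. It applies to any smooth potential. The parity-odd spinning Q-balls reported numerically in [8,21] therefore cannot be exact localized solutions.

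## V. CONSTRUCTION OF THE SOLUTIONS

Constants $C$ are independent of $\alpha$, and $o(1)$ refers to $\alpha\to0$. We omit the field index when it is clear.

### A. A modified problem

Let $L=\kappa_1^{-1}\ln(1/\alpha)$ and $\varepsilon=1/(20k)$. The label $a$ runs over the $k$ rings of field 1 and over one ring, with sign $s_a=1$, for each other field. Each ring has a *well*:

- For a ring $j\neq0$ of field 1, the well is $|z-jL|\le\varepsilon|j|L$.
- For all other rings, called *central*, it is $|z|\le\varepsilon L$.

Let $\Sigma_a\subset\mathbb R^3$ be the slab of points within distance 1 of the well. Let $\chi_a(z)$ be smooth, equal to 0 in the well and to 1 outside $\Sigma_a$. In the two open transition layers it has a fixed shape, mirror symmetric about the middle of the well, with $\chi_a'\neq0$.

Choose $\delta>0$ small and then $\Lambda$ large, so that for every field

$$
\partial_\phi^2[\mu^2U(\phi^2)]-2\omega^2\ge\begin{cases}\kappa^2,&|\phi|\le\delta,\\ \kappa^2-2\Lambda,&\text{for all }\phi.\end{cases}
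$$

With $Y(\phi)=\Lambda(\phi-\delta)_+^2$, replace $\mu_i^2U$, also inside $S$ and $T$, by

$$
P_i(z,\phi)=\mu_i^2U(\phi^2)+\chi_i^+(z)Y(\phi)+\chi_i^-(z)Y(-\phi).
$$

Here $\chi_i^\pm$ is the product of the $\chi_a$ over the rings of field $i$ with sign $\pm$. An empty product is 1.

Let $\Sigma$ be the union of the slabs of the field considered. Then $P-\omega^2\phi^2+\Lambda1_\Sigma\phi^2$ has second derivative at least $\kappa^2$. The function $q=\partial_\phi P/(2\phi)$ is bounded and satisfies

$$
q\ge\mu^2U'(\phi^2),\qquad q-\omega^2\ge\tfrac12\kappa^2\ \text{ if }|\phi|\le\delta\text{ or }x\notin\Sigma.\tag{11}
$$

Introduce auxiliary functions $v_a\in L^2(\Sigma_a)$, with the same symmetries as the fields, and write $v=(v_a)$. Define

$$
\mathcal A(H,u,v)=-\frac1{2\alpha}\int\Big(\mathcal L_E-\tfrac12Z^\mu Z_\mu\Big)+\sum_i\int\mathcal L_i+\Lambda\sum_a\int_{\Sigma_a}|u-v_a|^2,
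$$

$$
\mathcal L_i=\mathfrak g^{\mu\nu}\overline{D_\mu u_i}D_\nu u_i+\sqrt{-g}\,P_i.
$$

Here $\mathcal L_E=\mathfrak g^{\mu\nu}(\Gamma^\lambda_{\mu\sigma}\Gamma^\sigma_{\nu\lambda}-\Gamma^\lambda_{\mu\nu}\Gamma^\sigma_{\lambda\sigma})$ is Einstein's first-order Lagrangian, and $Z^\mu=\partial_\nu\mathfrak g^{\mu\nu}$. Indices of $Z$, $H$ and $T$ are moved with $\eta$. Varying $\mathfrak g$ and $u$ gives

$$
R_{\mu\nu}+\partial_{(\mu}Z_{\nu)}=\alpha S_{\mu\nu},\tag{12}
$$

$$
-D_\mu(\mathfrak g^{\mu\nu}D_\nu u)+\sqrt{-g}\,qu=r,\qquad r=\Lambda(v-u)1_\Sigma.\tag{13}
$$

Equation (12) is equivalent to

$$
-\Delta H=2\alpha T+Q(H).\tag{14}
$$

The term $Q$ is a sum of terms $A_1(H)\nabla^2H$ and $A_2(H)\nabla H\nabla H$, with analytic coefficients and $A_1(0)=0$.

We use the space

$$
X=\{H\in L^6:\ \nabla^2H\in L^{6/5}\cap L^2\}.
$$

Its norm controls $H$ in $L^\infty\cap C^{0,1/2}$ and $\nabla H$ in $L^2\cap L^6$. The operator $(-\Delta)^{-1}:L^{6/5}\cap L^2\to X$ is bounded. For small $H$, Hölder's inequality gives $\|Q(H)\|_{L^1\cap L^2}\le C\|H\|_X^2$. For $u\in H^2$ we have $T\in L^1\cap L^2$. The corresponding Lipschitz estimates also hold.

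For a real, bounded, Lipschitz function $\xi$, testing (13) with $\xi^2u$ gives

$$
\int\Big[\mathfrak g^{\mu\nu}\overline{D_\mu(\xi u)}D_\nu(\xi u)+\sqrt{-g}\,q\,\xi^2|u|^2\Big]=\int\mathfrak g^{jl}\partial_j\xi\,\partial_l\xi\,|u|^2+\mathrm{Re}\int\xi^2\bar ur.
$$

For $u$ bounded in $H^2$ and $H$ small in $X$, this has two consequences.

**(T1)** If $q-\omega^2\ge\kappa^2/2$ outside a set $O$, the $H^1$ norm of $u$ at distance greater than $b$ from $O$ is at most $C(b^{-1}+\|r\|^{1/2})$. Take a cutoff $\xi$ with $|\nabla\xi|\le1/b$.

**(T2)** If $r=0$ and $q-\omega^2\ge\sigma_1^2>\sigma^2$ outside $O$, then $u$, $\nabla u$ and $\nabla^2u$ are bounded in $L^2$ with weight $e^{\sigma\,\mathrm{dist}(x,O)}$. Take truncations of this weight for $\xi$, and then use local elliptic estimates.

### B. Reduction to the auxiliary variables

For a single ring in flat space, define

$$
I_a(u)=I(u)+\int\big[\chi_aY(s_a\phi)+Y(-s_a\phi)\big],\qquad\Phi_a(v_a)=\min_u\Big[I_a(u)+\Lambda\int_{\Sigma_a}|u-v_a|^2\Big].
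$$

The bracket is uniformly convex, so it has a unique minimizer $u^a(v_a)$. For central rings, $v_a$ and $u^a$ are even.

**Lemma 3.** *Fix $R$. For small $\alpha$ and $\|v\|\le R$, Eqs. (13) and (14) have a symmetric solution $(H,u)$, Lipschitz in $v$, with*

$$
\|u\|_{H^2}\le C,\qquad\|H\|_X\le C\alpha,\qquad\|H-2\alpha(-\Delta)^{-1}T\|_X\le C\alpha^2.\tag{15}
$$

*The function $\Phi(v)=\mathcal A(H(v),u(v),v)$ has the Lipschitz gradient $2\Lambda(v-u|_\Sigma)$. Uniformly on the ball, $\Phi-\sum_a\Phi_a\to0$ in $C^1$. Each $u_i$ differs by $o(1)$ in $H^2$ from the sum of the $u^a$ of its rings.*

*Proof.* By uniform convexity, the flat operator $u\mapsto-\Delta u+(q-\omega^2+\Lambda1_\Sigma)u$ has a Lipschitz inverse $\mathcal R:L^2\to H^2$, uniformly in $\alpha$. The system reads

$$
H=(-\Delta)^{-1}(2\alpha T+Q),\qquad u=\mathcal R\big(\Lambda v+\mathcal N(H,u)\big).
$$

The term $\mathcal N$ collects the metric corrections. It satisfies $\|\mathcal N\|\le C\|H\|_X\|u\|_{H^2}$ and the corresponding Lipschitz bound.

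For suitable $C_1,C_2$, the right-hand side preserves the set $\|H\|_X\le C_1\alpha$, $\|u\|_{H^2}\le C_2$, and it preserves the symmetries. In the norm $\alpha^{-1/2}\|H\|_X+\|u\|_{H^2}$ its Lipschitz constant is $O(\alpha^{1/2})$. The contraction principle gives the solution and (15).

The functional $\mathcal A$ is $C^1$, and its derivatives in $H$ and $u$ vanish at the solution. Hence $\nabla\Phi=\partial_v\mathcal A$. The same argument gives $\nabla\Phi_a=2\Lambda(v_a-u^a|_{\Sigma_a})$.

The gravitational part of $\mathcal A$ is $O(\alpha)$, and $u=\mathcal R(\Lambda v)+O(\alpha)$. By (T2), each $u^a$ decays exponentially away from $\Sigma_a$. Where well $a$ is the nearest well of its field, $P_i$ agrees with the potential in $I_a$. The other $u^{a'}$ of that field are exponentially small in $L$ there. So the sum of the $u^a$ solves the flat equation up to an $o(1)$ error in $L^2$. The Lipschitz bound on $\mathcal R$ gives the remaining claims. $\square$

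### C. A single ring

Let $c_a$ be the constant (6) for ring $a$.

**Lemma 4.** *There is $R_0$, independent of $\alpha$, with the following properties.*

*(i) For each $\eta>0$ and small $\alpha$, there is a path $\gamma_a$ on $[0,1]$ with $\gamma_a(0)=0$, $\|\gamma_a\|\le R_0$, $\Phi_a(\gamma_a(1))<0$ and $\Phi_a\circ\gamma_a\le c_a+\eta$.*

*(ii) The continuous function $p_a=K_*-K(u^a(v_a))$ is positive at 0 and negative where $\Phi_a<0$. Where $p_a=0$, we have $\Phi_a\ge c_a$.*

*(iii) Suppose that along a sequence $\alpha\to0$, the $v_a$ are bounded, $\nabla\Phi_a\to0$ and $\Phi_a\to\lambda\in(0,c_a]$. Then $\lambda=c_a$ and $\limsup\|v_a\|\le R_0$. Along a subsequence, $s_au^a(\cdot+z_ae_z)$ converges in $H^1\cap L^\infty$ to a ground state. The height $z_a$ stays within bounded distance of the well, and $z_a=0$ for a central ring.*

*Proof.* (i) Choose a compactly supported $u$ that nearly attains (6). Steiner symmetrization in $z$ preserves $V$ and does not increase $K$, so we may take its profile even and nonnegative. After a dilation, $K=3V$, and $K$ is then close to $K_*$. We have

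$$
I(u(\cdot/t))=K(t-t^3/3)\le\tfrac23K,
$$

and this is negative at $t=2$. Place $s_au(\cdot/t)$, $0\le t\le2$, in the middle of the well. For small $\alpha$ the penalty vanishes on it, so $\Phi_a\le I$ along this path. Inequality (5) bounds the $L^2$ norms of these paths, and of all ground states, by some $R_0$.

(ii) We have $u^a(0)=0$, $\Phi_a(0)=0$ and

$$
\Phi_a\ge I(u^a)\ge K-\frac{K^3}{3K_*^2}.
$$

The last expression equals $c_a$ at $K=K_*$ and is nonnegative for $K\le K_*$.

(iii) Take $s_a=1$. The functions $u^a$ are bounded in $H^2$, hence in $C^{0,1/2}$. They solve the single-ring equation with $r\to0$, and $I_a(u^a)\to\lambda$.

The Hölder and $L^2$ bounds show that $\{|u^a|>\delta\}$ is covered by a bounded number of unit balls. By axisymmetry these balls stay within bounded distance of the axis. Along a subsequence they form $p$ clusters of bounded size whose mutual distances diverge. The translates of $u^a$ to these clusters converge locally to nonzero functions $w^1,\dots,w^p$. By (T1), $u^a$ differs from the sum of the translated $w^l$ by $o(1)$ in $H^1$. By interpolation the same holds in $L^\infty$.

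Each $w^l$ solves the single-ring equation with $\chi_a$ replaced by a limit $\chi$. This limit is 0, 1, or one monotone step. Testing with the negative part of the profile $\phi$ shows that $\phi\ge0$. The case $\chi\equiv1$ is excluded by (11).

If $\chi$ is a step, testing with $\partial_zw^l$ gives $\int\chi'Y(\phi)=0$. Thus $\phi\le\delta$ in the transition layer. Testing with $(\phi-\delta)_+e^{im\varphi}$ on the half-space where $\chi=1$ gives $\phi\le\delta$ there too.

The penalty therefore vanishes on each $w^l$, so $w^l$ is a Q-ball. Hence $\lambda=\sum_lI(w^l)\ge pc_a$. Since $0<\lambda\le c_a$, we get $p=1$ and $I(w^1)=c_a$. For a central ring, the single cluster must stay near $z=0$, since otherwise its mirror image would be a second cluster. Finally, $\|v_a\|\le\|w^1\|+o(1)$. $\square$

### D. Critical points

**Lemma 5.** *For all small $\alpha$, $\Phi$ has a critical point. These points are bounded, and $\Phi_a(v_a)\to c_a$ for every $a$.*

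*Proof.* Let $n$ be the number of rings, $\bar c=\sum_ac_a$ and $R_1=\sqrt nR_0$. Apply Lemma 3 with $R=R_1+4$. Arguing by contradiction with Lemma 4(iii) gives two bounds on this ball, for small $\alpha$:

- There is $b_0>0$ such that $\|\nabla\Phi\|\ge b_0$ if $\|v\|\ge R_1+1$ and $|\Phi_a-c_a|\le b_0$ for all $a$.
- For each $0<\tau<\min_ac_a$ there is $b_1>0$ such that $\|\nabla\Phi_a\|\ge b_1$ if $c_a-\tau\le\Phi_a\le c_a-\tau/2$.

Fix such a $\tau<b_0/n$, and then $\eta<\min(b_1,\tau)/(n+2)$. Take $\alpha$ so small that $\Phi$ is $\eta$-close to $\sum_a\Phi_a$ in $C^1$. Let

$$
\Omega=\big\{\|v\|\le R_1+3,\quad\Phi\le\bar c+(n+1)\eta,\quad\Phi_a\ge c_a-\tau\text{ for all }a\big\}.
$$

On $\Omega$ we have $|\Phi_a-c_a|\le n\tau$. Since $\tau$ is arbitrary, it suffices to find a critical point in $\Omega$.

At fixed $\alpha$, any sequence in $\Omega$ with $\nabla\Phi\to0$ has a convergent subsequence. Indeed, by axisymmetry $|u|\le\delta$ for large $\rho$. So (11) and (T1) apply outside a fixed compact set, and the $u$ are precompact in $L^2$. Also $v-u|_\Sigma\to0$. Thus, if $\Omega$ has no critical point, then $\|\nabla\Phi\|\ge b_2>0$ on $\Omega$.

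Assume this, and consider the flow $\dot v=-\theta(v)\nabla\Phi$. The Lipschitz cutoff $\theta\in[0,1]$ satisfies:

- $\theta=1$ if $\|v\|\le R_1+2$ and every $\Phi_a\ge c_a-\tau/2$;
- $\theta=0$ if $\|v\|\ge R_1+3$ or some $\Phi_a\le c_a-\tau$.

Since $\eta<b_1$, each set $\{\Phi_a\le c_a-\tau/2\}$ is forward invariant.

Start the flow from the cube $v_a=\gamma_a(y_a)$, $y_a\in[0,1]$, with one parameter for each central ring and each mirror pair. The faces of the cube do not move. We have $p_a>0$ on $y_a=0$ and $p_a<0$ on $y_a=1$. By the Poincaré–Miranda theorem, for every time $t$ some trajectory has all $p_a=0$ at that time.

This trajectory ends with all $\Phi_a\ge c_a$. It therefore had $\Phi_a>c_a-\tau/2$ throughout and stayed in $\Omega$. Along it, $\Phi$ dropped by at most $(n+2)\eta<b_0$. It cannot have crossed the shell $R_1+1\le\|v\|\le R_1+2$, since that costs at least $b_0$. Hence $\theta=1$ along it, and $\Phi$ dropped by at least $b_2^2t$. This is impossible for large $t$. $\square$

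At the critical point $r=0$. Lemmas 3 and 4(iii) give the convergence of the fields in Theorem 1(b). For a non-central ring we fix $z_a$ as the height of a maximum of $|u|$ in $\Sigma_a$, symmetrically under reflection. This changes it by a bounded amount.

Let $d(x)$ be the distance to the nearest centre $z_ae_z$ of the field considered, and let $\sigma=0.9\kappa$. The field is uniformly small outside large fixed balls around its centres. So (11) and (T2) give

$$
\|e^{\sigma d}\nabla^lu\|\le C\quad(l\le2),\qquad|u|\le Ce^{-\sigma d}.\tag{16}
$$

### E. The balance of forces

We now consider field 1 with $k\ge2$, and write $\kappa=\kappa_1$ and $m=|m_1|$. For $j>0$, put

$$
\ell=z_j-z_{j-1}\in[0.9L,1.1L],\qquad z_*=\tfrac12(z_j+z_{j-1}).
$$

**Lemma 6.** *Along a subsequence on which the profiles converge, there is $A_j>0$ such that*

$$
(A_j+o(1))\frac{e^{-\kappa\ell}}{\ell^{m+1}}=(1+o(1))\frac\alpha{8\pi}\sum_{a,a'}\frac{E_aE_{a'}}{(z_a-z_{a'})^2}+\mathcal F_j,\tag{17}
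$$

*where $\mathcal F_j=\int_{z>z_*}\sqrt{-g}\,\partial_zP_1$ and $\partial_z$ acts only on the cutoffs. The label $a$ runs over the rings of field 1 above $z_*$, and $a'$ over all remaining rings. The $E_a$ are the energies of the limiting ground states.*

*Proof.* Multiply (13) by $\partial_z\bar u$, take the real part and integrate over $z>z_*$:

$$
\int_{z=z_*}\Big[2\,\mathrm{Re}\big(\mathfrak g^{z\nu}\overline{D_\nu u}\,\partial_zu\big)-\mathcal L_1\Big]=-\frac12\int_{z>z_*}S^{(1)}_{\mu\nu}\,\partial_zH^{\mu\nu}+\mathcal F_j.\tag{18}
$$

All additive errors below are $O(\alpha^{6/5})$. They are negligible against both $\alpha/L^2$ and $\ell^{-m-1}e^{-\kappa\ell}\ge\ell^{-m-1}\alpha^{1.1}$.

*The gravitational term.* By (15) we may replace $H$ by $2\alpha(-\Delta)^{-1}T$, with error $O(\alpha^2)$. Cut each $S^{(i)}$ into one piece $S^a$ per ring, along the midplanes between its centres, and do the same for $T$. The gravitational term becomes a sum of the integrals

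$$
-\alpha\iint S^a_{\mu\nu}(x)\,T^{a'\mu\nu}(y)\,\partial_{x_3}\frac1{4\pi|x-y|}.
$$

The contraction is symmetric in the two pieces and the kernel is odd. Thus the terms in which both pieces belong to field 1 and lie above $z_*$ cancel exactly.

In the other terms $z_a-z_{a'}\ge0.4L$. By (16), the pieces are exponentially localized in $L^1\cap L^2$. By (7),

$$
\int T^{a'\mu\nu}\to E_{a'}\delta^\mu_0\delta^\nu_0,\qquad\int S^a_{\mu\nu}\to\tfrac12E_a\delta_{\mu\nu}.
$$

Each such term is therefore $(1+o(1))\,\alpha E_aE_{a'}/[8\pi(z_a-z_{a'})^2]$.

*The scalar term.* By (15), (16) and the trace theorem, the left side of (18) equals

$$
\Pi=\int_{z=z_*}\big(2|\partial_zu|^2-|\nabla u|^2-\kappa^2|u|^2\big)
$$

up to $O(\alpha e^{-\sigma\ell}+e^{-2\sigma\ell})$. Put $F=(-\Delta+\kappa^2)u$ and $\mathcal G(x)=e^{-\kappa|x|}/(4\pi|x|)$, so that $u=\mathcal G*F$. Integrating by parts, and using that $\partial_z\mathcal G$ is odd, we get

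$$
\Pi=2\,\mathrm{Re}\int_{z>z_*}\bar F\,\partial_zu=2\,\mathrm{Re}\iint_{x_3>z_*>y_3}\bar F(x)\,\partial_z\mathcal G(x-y)\,F(y).\tag{19}
$$

In this region $d(x)+|x-y|+d(y)\ge\ell$. Also $e^{\sigma|x|}\nabla\mathcal G\in L^1$.

Write $F=F_0+\mathcal N$, with $F_0=(\mu^2-q)u$. Since $\|e^{\sigma d}\mathcal N\|\le C\alpha$, Young's inequality shows that $\mathcal N$ contributes $O(\alpha e^{-\sigma\ell})$. The main part satisfies

$$
|F_0|\le C|u|^3\le Ce^{-3\sigma d}.
$$

Next we restrict $x$ and $y$ to the balls of radius $\ell/3$ around the centres $j$ and $j-1$. Elsewhere, either $d(x)+d(y)>\ell/3$, or $d(x)+|x-y|+d(y)\ge1.8\ell$. In both cases the integrand is at most

$$
Ce^{-3\sigma\ell/2}\,|\nabla\mathcal G(x-y)|\,e^{\sigma|x-y|}\,e^{-\sigma(d(x)+d(y))/2}.
$$

The restriction therefore costs $O(e^{-3\sigma\ell/2})$.

Averaging over the azimuthal angles replaces $\mathcal G$ by

$$
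\mathcal G_m(\rho,\rho',\zeta)=\int_0^\infty\frac{dt}{(4\pi t)^{3/2}}\,e^{-\kappa^2t-(\rho^2+\rho'^2+\zeta^2)/4t}\;\mathsf I_m\Big(\frac{\rho\rho'}{2t}\Big),
$$

where $\zeta=x_3-y_3$ and $\mathsf I_m$ is the modified Bessel function. The bound $0\le\mathsf I_m(s)\le(s/2)^me^s/m!$ gives

$$
0\le-\partial_\zeta\mathcal G_m\le(\rho\rho')^m\,h(\zeta),\qquad h(\zeta)=\frac1{m!}\int_0^\infty\frac\zeta{2t}\,\frac{e^{-\kappa^2t-\zeta^2/4t}}{(4\pi t)^{3/2}(4t)^m}\,dt.
$$

As $\zeta\to\infty$, both integrals concentrate at $t\simeq\zeta/2\kappa$. Laplace's method gives $h(\zeta)\sim C_m\zeta^{-m-1}e^{-\kappa\zeta}$ with $C_m>0$. It also shows that the upper bound is asymptotically exact at fixed $\rho,\rho'$.

On the two balls, $h(\zeta)/h(\ell)\le Ce^{\kappa(d(x)+d(y))}$. Since $3\sigma>\kappa$, dominated convergence applies. Near centre $j$, the profile of $F_0$ converges to $s_jF_j$, where

$$
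F_j=\mu^2\big(1-U'(|w_{1,j}|^2)\big)|w_{1,j}|.
$$

By (1), $F_j$ is nonnegative and not identically zero. Since $s_js_{j-1}=-1$, we obtain $\Pi=(A_j+o(1))\ell^{-m-1}e^{-\kappa\ell}$, with

$$
A_j=2C_m\Big(\int\rho^me^{-\kappa z}F_j\Big)\Big(\int\rho^me^{\kappa z}F_{j-1}\Big)>0.\qquad\square
$$

### F. Removing the modifications

**The penalty vanishes.** We claim that the distance of each centre from both ends of its well tends to infinity. This is clear for central rings. For $j>0$ we argue downwards from the top ring, assuming the claim for the rings above $j$. The gravitational term in (17) is comparable to $\alpha/L^2$.

Suppose that, along a subsequence, $z_j$ stays within bounded distance of the upper end. By (16), only the upper transition layer of well $j$ contributes to $\mathcal F_j$, so $\mathcal F_j\ge0$. Then (17) gives $\ell\le L+O(\ln L)$. But for $j\ge1$,

$$
z_j\ge j(1+\varepsilon)L-O(1),\qquad z_{j-1}\le(j-1)(1+\varepsilon)L+O(1),
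$$

while $\ell=2z_j$ for $j=\frac12$. In either case $\ell\ge(1+\varepsilon)L-O(1)$, a contradiction.

At the lower end, $\mathcal F_j\le0$, and (17) gives $\ell\ge L-O(\ln L)$. The positions of the wells now give $\ell\le(1-\varepsilon)L+O(1)$, again a contradiction. This proves the claim.

Consequently, for small $\alpha$, $|\phi|\le\delta$ outside the wells. Uniform convergence gives $s_a\phi\ge-\delta$ in well $a$. The penalty thus vanishes identically, and the Klein–Gordon equations in (3) hold.

With $\mathcal F_j=0$, Eq. (17) says that $\ell^{-m-1}e^{-\kappa\ell}$ is comparable to $\alpha/L^2$. Taking logarithms gives (9). The error is bounded because it is bounded along a subsequence of every sequence.

**Regularity and decay.** The equation for $u$ has uniformly Hölder leading coefficients, and $\nabla H$ is bounded in $L^6$. Two applications of local $L^p$ estimates [22] bound $u$ in $W^{2,4}_{\rm loc}\subset C^{1,1/4}_{\rm loc}$, with the decay (16).

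Freeze $u$ and solve (14) in the weighted Hölder space $C^{2,1/4}_{-3/4}$ of functions decaying like $r^{-3/4}$. The Laplacian is an isomorphism from this space onto $C^{0,1/4}_{-11/4}$. The source $\alpha T$ has norm $O(\alpha L^{11/4})=o(1)$, so the contraction principle gives a small solution. The weighted space embeds in $X$, and small solutions of (14) in $X$ are unique. This solution is therefore $H$.

Schauder estimates now make $H$ and $u$ smooth. The right side of (14) is $O(r^{-7/2})$, so

$$
H^{\mu\nu}=\frac{\mathsf a^{\mu\nu}}r+O(r^{-3/2}),\qquad\mathsf a=\frac1{4\pi}\int(2\alpha T+Q),\tag{20}
$$

with the corresponding bounds on derivatives.

**The gauge condition.** The Klein–Gordon equations imply that the stress tensor is conserved. By (12) and the Bianchi identity, the trace reversal of $\partial_{(\mu}Z_{\nu)}$ with respect to $g$ is divergence free. This equation has the form

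$$
\Delta Z=\partial\big(O(|H|)\,\nabla Z\big)+O(|\nabla H|)\,\nabla Z.
$$

Since $Z\in L^6$ and $\nabla Z\in L^2$, we may test it with $Z$:

$$
\|\nabla Z\|^2\le C\big(\|H\|_{L^\infty}+\|\nabla H\|_{L^3}\big)\|\nabla Z\|^2\le C\alpha\|\nabla Z\|^2.
$$

Hence $Z=0$, and the full Einstein equations hold.

**Mass and nodes.** Inserting (20) into $Z=0$ gives $\mathsf a^{j\nu}=0$. The metric is thus asymptotically Schwarzschild, with $M=\mathsf a^{00}/4G$. Since $\int|Q|=O(\alpha^2)$, Eqs. (7) and (20) give (8). The metric is uniformly within $O(\alpha)$ of the Minkowski metric, so there is no horizon or ergoregion.

For a field with one ring we have $\phi\ge-\delta$. Testing its equation with the negative part and using (11) gives $\phi\ge0$. The strong maximum principle gives $\phi>0$ off the axis. For $k=2$, the same argument applies to $\phi_1$ in the half-space $z>0$. This proves (a) and completes the proof of Theorem 1. $\square$

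## VI. CONCLUSIONS

Rotating multistate axion boson stars exist for any number of fields, with one field carrying any number of rings. Every choice of field masses, azimuthal indices and frequencies $0<\omega_i<\mu_i$ is realized once $f_a$ is small enough. This includes synchronized fields with identical parameters, which the numerical search in [6] did not find. The masses add according to (8). The ring spacing (9) results from the balance between scalar repulsion and gravitational attraction.

The threshold on $f_a$ depends on the parameters and is not explicit. We therefore do not claim that the theorem covers the values of $f_a$ used in [6], or that our solutions lie on the branches computed there. Our solutions are weakly gravitating, so the second branches with ergoregions are outside their range. Stability, and stars with two or more excited fields, remain open.
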